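\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\tfix}{\tau_{\mathrm{fix}}}

\begin{document}

\title{Fixation of a doubly beneficial mutant:\\ a short proof by It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Two strongly beneficial alleles $A$ and $B$ compete in a two-locus
  Wright--Fisher diffusion and may recombine into a fitter type $AB$.
  Bossert and Pfaffelhuber found the asymptotic fixation probability
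  and fixation time of $AB$ by analysing an ancestral graph. We prove
  both results directly for the diffusion. The fixation probability is
  read off from an explicit function which is almost harmonic until
  $AB$ is established, and no approximating process is needed.
\end{abstract}

{\small\noindent
Keywords: competing selective sweeps; Wright--Fisher diffusion; optional stopping\\
AMS Subject Classification: 92D15 (Primary); 60J70, 60G44 (Secondary)}

\section{Introduction}
For a single beneficial allele, the fixation probability follows from
optional stopping, because an exponential function of the allele
frequency is harmonic for the diffusion \citep{Kimura1962}. The
problem is harder when a second beneficial allele appears at a linked
locus while the first is still spreading. If the two alleles sit on
different backgrounds, both can fix only after a recombination.

\citet{Barton1995} used branching processes for the case that the
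second allele is the weaker one. For a stronger second allele,
\citet{CEY2012} observed that the outcome depends on which allele
becomes common first. They expressed the fixation probability of the
recombinant in a Moran model through a system of differential
equations. An explicit approximation in a semi-deterministic model is
due to \citet{HO2011}. \citet{BP2018} proved an explicit limit formula
for the diffusion and determined the fixation time. They reverse the
ancestral selection recombination graph in time, and compare the
resulting four-type jump process with different branching processes in
the successive phases of the sweeps.

We give a shorter proof of their two theorems, which follows the
one-locus argument. The exponential function is replaced by an
explicit function of the four type frequencies that is harmonic up to
a small error. Its ingredients occur in the heuristics of
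\citet[Section~2.3]{BP2018}, where they come from the formulas of
\citet{Kendall1948} for inhomogeneous birth-death processes. Our
contribution is to combine them into one test function, which can be
checked by differentiation and used across the first two sweeps at
once. To control the error, we follow the frequencies on a logarithmic
scale. This is a familiar device; see \citet{DM2011}, \citet{BP2018}
and, more recently, \citet{BHTW2026}.

Section~\ref{S:model} contains the model and the theorems. The test
function is the subject of Section~\ref{S:H}. Section~\ref{S:aux}
collects auxiliary estimates, and Section~\ref{S:proofs} completes the
proofs.

\section{Model and main result}\label{S:model}
\subsection{Competing sweeps}
The types $0\equiv ab$, $1\equiv Ab$, $2\equiv aB$, $3\equiv AB$ have
selection coefficients $0=\alpha_0<\alpha_1<\alpha_2<\alpha_3=\alpha$,
and the recombination rate $\rho>0$ is fixed. The vector
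$X=(X_0,\dots,X_3)$ of type frequencies solves
\begin{equation}\label{eq:sde}
  dX_i=\Big(X_i\Big(\alpha_i-\sum_j\alpha_jX_j\Big)
  \pm\rho(X_1X_2-X_0X_3)\Big)dt+\sum_{j\ne i}\sqrt{X_iX_j}\,dW_{ij},
\end{equation}
with sign $+$ for $i=0,3$ and $-$ for $i=1,2$. Here the $W_{ij}$,
$i>j$, are independent Brownian motions, and $W_{ji}=-W_{ij}$. The
solution is unique in law and is a strong Markov process on the
simplex \citep{EK1993}. We write $\PP_x$ for its law when $X(0)=x$,
and put
\[
  F:=\{X_3(\infty)=1\},\qquad S:=\inf\{t: X_3(t)=1\}.
\]

\subsection{Main results}
Fix $c,\psi>0$, and assume that $\alpha_i/\alpha\to c_i$ as
$\alpha\to\infty$, where $0=c_0<c_1<c_2<c_3=1$. The initial state is
\[
  x^\delta:=(1-\delta-c\alpha^{-\psi},\;c\alpha^{-\psi},\;\delta,\;0).
\]
The following are Theorems~1 and~2 of \citet{BP2018}.

\begin{theorem}[Fixation probability]\label{T1}\leavevmode
  \begin{enumerate}
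  \item If $\psi<c_1/c_2$, then
    \[
      \lim_{\alpha\to\infty}\frac1{2\alpha}\lim_{\delta\to0}
      \frac1\delta\PP_{x^\delta}(F)=c_2\,p,\qquad
      p:=1-\Big(\frac{1-c_2}{1-c_1}\Big)^{\frac{2\rho(1-c_1)(1-c_2)}{(c_2-c_1)^2}}.
    \]
  \item If $\psi>c_1/c_2$, then the same iterated limit is $0$.
  \end{enumerate}
\end{theorem}

\begin{theorem}[Fixation time]\label{T2}
  Let $\psi<c_1/c_2$ and
  \[
    \tau_*:=\frac{1-\psi}{c_2-c_1},\qquad \tfix:=\tau_*+\frac2{1-c_2}.
  \]
  Then, for every $\varepsilon>0$,
  \[
    \lim_{\alpha\to\infty}\lim_{\delta\to0}\PP_{x^\delta}
    \Big(\Big|\frac{\alpha}{\log\alpha}S-\tfix\Big|>\varepsilon\,\Big|\,F\Big)=0.
  \]
\end{theorem}

We call the two situations of Theorem~\ref{T1} \emph{Case~1} and
\emph{Case~2}, and set $p:=0$ in Case~2.

\begin{remark}[Order of the limits]
  Our estimates \eqref{eq:final1} and \eqref{eq:final2} are uniform in
  $0<\delta\le1/\alpha$. Hence they also cover joint limits, such as
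  $\delta=1/N$ with $1\ll\alpha\ll N$.
\end{remark}

\begin{remark}[Comparison with the proof of \citet{BP2018}]
  We do not construct the ancestral graph, its equilibrium or its time
  reversal. We also need no comparison with branching processes, no
  scaling limit for reaction networks and no generating function of an
  inhomogeneous birth-death process. All asymptotics come from It\^o's
  formula for explicit functions. An elementary moment duality appears
  once, in Lemma~\ref{l:limit}, and serves only to show that the inner
  limits $\delta\to0$ exist for fixed $\alpha$.
\end{remark}

\subsection{Heuristics}
The following picture motivates the test function and is not used in
the proofs. Allele $B$ escapes early loss with probability about
$2\alpha_2\delta$. Type~2 then sweeps through a population of type~1
in Case~1, and of type~0 in Case~2.

While type~3 is rare, its families evolve almost independently. The
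probability that none of them succeeds should therefore be a product
$e^{-w}e^{-I}$. The first factor accounts for the recombinants already
present, so $w$ is linear in $x_3$. The second accounts for those yet
to be formed. In Case~1, they arise while type~2 replaces type~1, so
$I$ is a function of $x_2$. In Case~2, types~1 and~2 are never common
together, so $I=0$.

\section{An almost harmonic function}\label{S:H}
\subsection{The generator}
From now on, \emph{time is measured in units of $1/\alpha$}. That is,
we write $X(t)$ for $X(t/\alpha)$ and $S$ for $\alpha S$. Put
\[
  s_i:=\frac{\alpha_i}\alpha,\qquad \bar s:=\sum_i s_ix_i,\qquad
  \ell:=\log\alpha,\qquad K:=\ell^{1/4}.
\]
Throughout, $\alpha$ is large, and $C$ denotes constants which do not
depend on $\alpha$, $\delta$ or the state. We write whp for ``with
probability tending to~1 as $\alpha\to\infty$''. A statement holds whp
on an event $E$ if the probability that $E$ occurs and the statement
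fails tends to~0.

Let $\G$ be the generator of $X$, and let $\Gamma(f,g)$ be the rate of
quadratic covariation of $f(X)$ and $g(X)$. By \eqref{eq:sde},
\begin{equation}\label{eq:gen}
  \G x_i=x_i(s_i-\bar s)\pm\frac\rho\alpha(x_1x_2-x_0x_3),\qquad
  \Gamma(x_i,x_j)=\frac1\alpha x_i(1_{i=j}-x_j).
\end{equation}
Let $y:=x_2+x_3$ be the frequency of $B$, and $Y:=X_2+X_3$. Then
\begin{equation}\label{eq:y}
  \G y=s_2y(1-y)+(1-s_2)x_3(1-y)-s_1x_1y .
\end{equation}
Since $x_1\le1-y$ and $1-\bar s\ge(1-s_2)(1-x_3)$, we have
\begin{equation}\label{eq:drift}
  \G y\ge(s_2-s_1)\,y(1-y),\qquad
  \G x_3\ge(1-s_2-\rho/\alpha)\,x_3(1-x_3).
\end{equation}
In particular, $1-Y$ and $1-X_3$ are non-negative supermartingales. So
they converge, and they stay at~0 once they hit~0. Finally, if $v$ is
a sum of distinct coordinates and $\beta>0$, then
\begin{equation}\label{eq:exp}
  \G e^{-2\beta\alpha v}
  =-2\beta\alpha e^{-2\beta\alpha v}\big(\G v-\beta v(1-v)\big).
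\end{equation}

\subsection{The test function}
\begin{definition}[The functions $H_1$ and $H_2$]
  Let
  \[
    m(x):=\sum_{i=0}^2\frac{x_i}{1-s_i},\qquad
    \mu(u):=\frac{1-u}{1-s_1}+\frac u{1-s_2},\qquad
    I(v):=\frac{2\rho}{s_2-s_1}\int_v^1\frac{du}{\mu(u)}.
  \]
  For $x_3<1$, set
  \[
    w:=\frac{2\alpha x_3}{m(x)},\qquad H_1:=e^{-w-I(x_2)},\qquad H_2:=e^{-w}.
  \]
\end{definition}

The function $\mu$ is affine with slope
$(s_2-s_1)/((1-s_1)(1-s_2))$. Hence $|I'|\le C$, $I(1)=0$ and, in
Case~1,
\begin{equation}\label{eq:I0}
  e^{-I(0)}=\Big(\frac{1-s_2}{1-s_1}\Big)^{\frac{2\rho(1-s_1)(1-s_2)}{(s_2-s_1)^2}}
  \xrightarrow{\alpha\to\infty}1-p .
\end{equation}

\begin{proposition}[$H_1$ and $H_2$ are almost harmonic]\label{P:H}
  On $\{\alpha x_3\le2K\}$,
  \[
    |\G H_1|\le C\Big(x_0x_2+\frac{K^2}\alpha\Big),\qquad
    |\G H_2|\le C\Big(x_1x_2+\frac{K^2}\alpha\Big).
  \]
\end{proposition}

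\begin{proof}
  Regard $H_1,H_2$ as functions of $x_0,x_1,x_2$ and $z:=\alpha x_3$.
  As $\frac12\le m\le C$, their first and second derivatives in these
  variables are bounded by $C$. By \eqref{eq:gen}, we make an error
  $O(K^2/\alpha)$ if we replace $\G$ by
  \[
    \G_0:=\sum_{i=0}^2x_i(s_i-\bar s)\partial_{x_i}
    +\big((1-\bar s)z+\rho x_1x_2\big)\partial_z+\frac z2\partial_z^2 .
  \]
  Writing $s_i-\bar s=(1-\bar s)-(1-s_i)$ gives the key identity
  \[
    \G_0m=(1-\bar s)m-(1-x_3).
  \]
  For $w=2z/m$, it follows that $\G_0w=((1-x_3)w+2\rho x_1x_2)/m$.
  Moreover, $\frac z2(\partial_zw)^2=w/m$. Therefore
  \[
    \G_0e^{-w}=e^{-w}\Big(\frac wm-\G_0w\Big)
    =e^{-w}\,\frac{x_3w-2\rho x_1x_2}{m}.
  \]
  Since $x_3w=O(K^2/\alpha)$, this proves the bound for $H_2$. The
  factor $e^{-I(x_2)}$ does not depend on $z$, so
  \[
    \G_0H_1=H_1\Big(\frac{x_3w}m-\frac{2\rho x_1x_2}{m}
    +\frac{2\rho x_2(s_2-\bar s)}{(s_2-s_1)\mu(x_2)}\Big).
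  \]
  Here $s_2-\bar s=(s_2-s_1)x_1+O(x_0+x_3)$ and
  $m=\mu(x_2)+O(x_0+x_3)$. Thus the last two terms cancel up to
  $O(x_0x_2+x_3)$.
\end{proof}

\section{Auxiliary results}\label{S:aux}
In Sections~\ref{S:one} and~\ref{S:log}, the initial state $x$ may
depend on $\alpha$.

\subsection{One-dimensional estimates}\label{S:one}
For $v=y$ and for $v=x_1+x_3$, the recombination terms cancel and
$\G v\le v(1-v)$. By \eqref{eq:exp}, $1-e^{-2\alpha v(X)}$ is then a
non-negative supermartingale. On $F$, it converges to
$1-e^{-2\alpha}$. Hence
\begin{equation}\label{eq:apriori}
  \PP_x(F)\le3\alpha\min(y,\;x_1+x_3).
\end{equation}

\begin{lemma}[Quick loss or establishment]\label{l:quick}
  Let $V$ be $Y$ or $X_3$, let $\alpha V(0)\le k\le6K$, and put
  $\sigma:=\inf\{t:\alpha V(t)\ge k\}$. Every time interval of length
  $\sqrt\ell$ contains a deterministic $t$ with
  \[
    \EE_x[\alpha V(t);\,\sigma>t]\le\frac CK\min(1,\alpha y).
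  \]
\end{lemma}

\begin{proof}
  Up to time $\sigma$, the drift of $V$ is at least $V/C$ by
  \eqref{eq:drift}, and
  $\alpha V\le\min(6K,\alpha Y)\le CK(1-e^{-2\alpha Y})$. Since
  $1-e^{-2\alpha Y}$ is a supermartingale,
  \[
    \int_0^\infty\EE_x[\alpha V(t);\,\sigma>t]\,dt
    \le C\sup_t\EE_x[\alpha V(t\wedge\sigma)]\le CK(1-e^{-2\alpha y}).
  \]
  Now average over the given interval, whose length is $K^2$.
\end{proof}

The second test function in the next proof is taken from the Laplace
transform of the branching diffusion of \citet{Feller1951}.

\begin{lemma}[Completion of a sweep]\label{l:sweep}
  Let $(V,\gamma)$ be $(Y,c_2-c_1)$ or $(X_3,1-c_2)$, and fix
  $\tau>2/\gamma$. If $\alpha V(0)\to\infty$, then whp $V>V(0)/2$ at
  all times and $V=1$ on $[\tau\ell,\infty)$.
\end{lemma}

\begin{proof}
  Fix $\beta\in(2/\tau,\gamma)$, and let $\zeta$ be the time at which
  $V$ hits $V(0)/2$. By \eqref{eq:drift} and \eqref{eq:exp},
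  $e^{-2\beta\alpha V}$ is a supermartingale. So
  $\PP_x(\zeta<\infty)\le e^{-\beta\alpha V(0)}\to0$.

  Before $\zeta$, the process $R:=\alpha(1-V)/V$ has drift at most
  $-(\gamma-o(1))R+R/(\alpha V)\le-\beta R$. Its quadratic variation
  grows at rate $R/V^2\ge R$. The function
  $\lambda(t):=2\beta/(e^{\beta(\tau\ell-t)}-1)$ solves
  $\lambda'=\beta\lambda+\lambda^2/2$ on $[0,\tau\ell)$. By It\^o's
  formula, $1-e^{-\lambda(t)R(t)}$, stopped at $\zeta$, is therefore a
  supermartingale. Letting $t\uparrow\tau\ell$, we get
  \[
    \PP_x(V(\tau\ell)<1,\;\zeta=\infty)\le\lambda(0)R(0)
    \le C\alpha^{2-\beta\tau}\to0.\qedhere
  \]
\end{proof}

\subsection{Growth on the logarithmic scale}\label{S:log}
Call type $i$ \emph{abundant} when $\alpha X_i\ge K$. Let
$\Phi(t):=\int_0^t\bar s(X(r))\,dr$, which is non-decreasing. We write
$f\lesssim g$ if $f\le\alpha^{o(1)}g$, where the $o(1)$ is
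deterministic and uniform in the times involved. We write $f\approx g$
if $f\lesssim g\lesssim f$.

\begin{lemma}[Growth of abundant types]\label{l:log}
  Fix $L<\infty$. Whp, for all $i$ and all intervals
  $[r,t]\subset[0,L\ell]$ on which type $i$ is abundant,
  \[
    X_i(t)\approx X_i(r)\,e^{c_i(t-r)-(\Phi(t)-\Phi(r))}.
  \]
\end{lemma}

\begin{proof}
  Let $M_i$ be the martingale part of $X_i$ and
  $N_i:=\int1_{\alpha X_i\ge K}X_i^{-1}dM_i$. Then
  $\langle N_i\rangle_t\le t/K$. By Doob's inequality, whp
  $|N_i|\le\sqrt\ell$ on $[0,L\ell]$. While type $i$ is abundant,
  It\^o's formula gives
  $d\log X_i=(s_i-\bar s+O(1/K))\,dt+dN_i$. Integrate this and use
  $s_i\to c_i$.
\end{proof}

\subsection{Existence of the inner limits}
The next proof uses a function-valued dual in the style of
\citet{DH1982}. It is an algebraic form of the ancestral graph; see
also the Bernstein duality of \citet{CHS2022}.

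\begin{lemma}[Differentiability at $\delta=0$]\label{l:limit}
  Fix a large $\alpha$ and $t>0$. If $E$ is one of $F$, $\{S\le t\}$
  and $\{S<t\}$, then $\PP_{x^\delta}(E)/\delta$ has a finite limit as
  $\delta\to0$.
\end{lemma}

\begin{proof}
  Let $j*k$ be the type with the first locus of $j$ and the second
  locus of $k$, and let $\nu:=1+\rho/\alpha$. Then
  $\G x_i=\nu(\sum_{j,k}x_jx_k\pi_{jk}(i)-x_i)$ for the stochastic
  kernel
  \[
    \pi_{jk}(i):=\nu^{-1}\big(s_j1_{i=j}+(1-s_j)1_{i=k}
    +(\rho/\alpha)1_{i=j*k}\big).
  \]
  For $\varphi:\{0,\dots,3\}^n\to[0,1]$, put
  $P_\varphi(x):=\sum\varphi(i_1,\dots,i_n)x_{i_1}\cdots x_{i_n}$. The
  product rule gives
  \[
    \G P_\varphi=\nu\sum_{u=1}^n(P_{\varphi_u}-P_\varphi)
    +\frac1\alpha\sum_{u<v}(P_{\varphi_{uv}}-P_\varphi).
  \]
  Here $\varphi_u$ arises by averaging the $u$th argument over
  $\pi_{jk}$, with two new arguments $j,k$ in its place, and
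  $\varphi_{uv}$ arises by identifying two arguments. The right side
  is the generator of a jump process $\varphi(t)$ of $[0,1]$-valued
  functions. Its number $N_t$ of arguments goes up at rate $\nu n$ and
  down at rate $\binom n2/\alpha$, so it is dominated by a Yule
  process. Thus both generators agree on the bounded function
  $(x,\varphi)\mapsto P_\varphi(x)$, and their common value has an
  integrable bound on bounded time intervals. Under these conditions,
  $\EE_x[P_\varphi(X(t))]=\EE[P_{\varphi(t)}(x)]$
  \citep[Section~4.4]{EK1986}.

  By Jensen's inequality, $q(t):=\EE[N_t^2]$ satisfies
  $q'\le C_\alpha-q^{3/2}/(2\alpha)$. So for each $t_0>0$, there is
  $D<\infty$ with $q\le D$ on $[t_0,\infty)$, whatever the value of
  $N_0$. Since $|\partial_\delta^2P_\varphi(x^\delta)|\le4n^2$, the
  function
  \[
    \delta\mapsto\EE_{x^\delta}[X_3(t)^n]+2D\delta^2
  \]
  is convex for all $n\ge1$ and $t\ge t_0$. It is also non-negative
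  and vanishes at $\delta=0$. These three properties survive pointwise
  limits and imply a finite right derivative at~0. It remains to note
  that $\PP(S\le t)=\lim_n\EE[X_3(t)^n]$,
  $\PP(S<t)=\lim_{r\uparrow t}\PP(S\le r)$ and
  $\PP(F)=\lim_n\lim_{t\to\infty}\EE[X_3(t)^n]$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S:proofs}
We stop the process when $B$ is established, and then apply
Proposition~\ref{P:H}. Put $g:=x_1+1/\alpha$ and
$g_0:=c\alpha^{-\psi}+1/\alpha$. The states from which we restart form
the set
\[
  \mathcal E:=\big\{x:\ \alpha y=6K,\quad\alpha x_3\le1/K,\quad
  |\log(g/g_0)|\le\ell^{2/3}\big\}.
\]

\subsection{Establishment of $B$}
\begin{proposition}[Reaching $\mathcal E$]\label{P:est}
  There is a stopping time $\sigma_0\le\sqrt\ell$ such that, uniformly
  in $0<\delta\le1/\alpha$ as $\alpha\to\infty$,
  \[
    \PP_{x^\delta}(X(\sigma_0)\in\mathcal E)=1-e^{-2\alpha_2\delta}+o(\alpha\delta),
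    \qquad
    \PP_{x^\delta}(F,\;X(\sigma_0)\notin\mathcal E)=o(\alpha\delta).
  \]
\end{proposition}

\begin{proof}
  Let $\sigma$ be the time at which $\alpha Y$ hits $6K$. By
  Lemma~\ref{l:quick}, there is $t_0\le\sqrt\ell$ with
  \begin{equation}\label{eq:t0}
    \EE[\alpha Y(t_0);\,\sigma>t_0]=o(\alpha\delta).
  \end{equation}
  Set $\sigma_0:=\sigma\wedge t_0$. By \eqref{eq:apriori} and the
  Markov property, $\PP(F,\sigma>t_0)=o(\alpha\delta)$.

  From \eqref{eq:gen}, we read off
  \[
    \G y\le y,\quad \G(\alpha x_3)\le\alpha x_3+\rho y,\quad
    |\G g|\le Cg,\quad\Gamma(g,g)\le g^2,\quad|\Gamma(y,g)|\le yg.
  \]
  So the function $f:=y+\alpha x_3+yg/g_0+yg_0/g$ satisfies
  $\G f\le Cf$. As $f(x^\delta)=3\delta$, we obtain
  \begin{equation}\label{eq:gron}
    \EE[f(X(\zeta))]\le3\delta e^{C\sqrt\ell}
    \qquad\text{for all stopping times }\zeta\le\sqrt\ell .
  \end{equation}
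  If $\alpha y=6K$ and $x\notin\mathcal E$, then
  $f(x)\ge\min(1/K,\,e^{\ell^{2/3}}/\alpha)=e^{\ell^{2/3}}/\alpha$.
  Markov's inequality gives
  $\PP(\sigma\le t_0,\,X(\sigma_0)\notin\mathcal E)=o(\alpha\delta)$.

  It remains to compute $\PP(\sigma\le t_0)$. Let
  $h:=1-e^{-2\alpha_2y}$. By \eqref{eq:y} and \eqref{eq:exp},
  $|\G h|\le2\alpha(x_3+x_1y)\le2\alpha g_0f$. Since
  $g_0\sqrt\ell\,e^{C\sqrt\ell}\to0$, Dynkin's formula and
  \eqref{eq:gron} yield
  \[
    \EE[h(X(\sigma_0))]=1-e^{-2\alpha_2\delta}+o(\alpha\delta).
  \]
  By \eqref{eq:t0}, the left side is
  $(1-e^{-12s_2K})\PP(\sigma\le t_0)+o(\alpha\delta)$.
\end{proof}

\subsection{From establishment to fixation}
In this subsection, $X$ starts in $x\in\mathcal E$. The state may
depend on $\alpha$ in any way, so all limits are uniform over
$\mathcal E$. Let
\[
  T:=\inf\{t:\alpha X_3(t)\ge2K\}.
\]
We first show that the errors in Proposition~\ref{P:H} are small up to
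time $T$. Note that $\psi<c_1/c_2$ is equivalent to
$\psi/c_1<\tau_*$.

\begin{lemma}[Order of the sweeps]\label{l:order}
  There is $\eta>0$ such that the following holds for every fixed $L$.
  \begin{enumerate}
  \item In Case~1, whp $X_0X_2\le\alpha^{-\eta}$ on
    $[0,T\wedge L\ell]$. Moreover, if $t$ is deterministic and
    $t/\ell\to\tau$, then whp on $\{T>t\}$,
    \begin{equation}\label{eq:X2}
      X_2(t)\approx\alpha^{-(c_2-c_1)(\tau_*-\tau)}\ \text{ if }\
      \frac\psi{c_1}<\tau<\tau_*,
      \qquad X_2(t)=1-o(1)\ \text{ if }\ \tau>\tau_*.
    \end{equation}
  \item In Case~2, whp $X_1\le\alpha^{-\eta}$ on $[0,T\wedge L\ell]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may take $L>\max(\tau,\tau_*)$, and we only consider times up to
  $T\wedge L\ell$. By Lemma~\ref{l:sweep}, whp $\alpha Y>3K$ always,
  so type~2 is abundant up to $T$. We work on this event and on that
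  of Lemma~\ref{l:log}.

  2. Put $\theta:=c_1/c_2<\psi\wedge1$. Suppose that type~1 is
  abundant at time $t$, and let $r$ be the start of its current
  interval of abundance. Then $r=0$ or $X_1(r)=K/\alpha$, so
  $X_1(r)\lesssim\alpha^{-(\psi\wedge1)}$. With
  $\Delta:=\Phi(t)-\Phi(r)\ge0$,
  \[
    \frac{X_1(t)}{X_1(r)}\approx e^{c_1(t-r)-\Delta}
    \le\big(e^{c_2(t-r)-\Delta}\big)^\theta
    \approx\Big(\frac{X_2(t)}{X_2(r)}\Big)^\theta\le\alpha^\theta.
  \]
  Hence $X_1(t)\lesssim\alpha^{\theta-(\psi\wedge1)}$. This bound also
  holds when type~1 is not abundant.

  1. Here $x_1\approx\alpha^{-\psi}$ and $x_2\approx1/\alpha$. Up to
  $\zeta:=\inf\{t:\alpha X_1(t)\le K\}$, we therefore have
  \begin{equation}\label{eq:ratio}
    X_1(t)\approx\alpha^{-\psi}e^{c_1t-\Phi(t)},\qquad
    \frac{X_2(t)}{X_1(t)}\approx e^{(c_2-c_1)(t-\tau_*\ell)}.
  \end{equation}
  Let $t_1/\ell\to\tau_1\in(\psi/c_1,\tau_*)$. Up to time
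  $t_1\wedge\zeta\wedge T$,
  \begin{equation}\label{eq:early}
    X_2\le X_2/X_1\lesssim\alpha^{-(c_2-c_1)(\tau_*-\tau_1)}.
  \end{equation}
  In particular, $X_1>X_2\ge K/\alpha$ there, so
  $\zeta>t_1\wedge T$.

  Suppose now that $T>t_1$. Then $X_1(t_1)\le1$ and \eqref{eq:ratio}
  give $e^{-\Phi(t_1)}\lesssim\alpha^{\psi-c_1\tau_1}$. An interval of
  abundance of type~0 starts at time~0 or at level $K/\alpha$. Since
  $c_0=0$, it follows that
  \begin{equation}\label{eq:late}
    X_0(t)\lesssim e^{-\Phi(t)}+\frac1\alpha
    \lesssim\alpha^{\psi-c_1\tau_1}+\frac1\alpha\qquad\text{for }t\ge t_1.
  \end{equation}
  The exponents in \eqref{eq:early} and \eqref{eq:late} are negative,
  which proves the bound on $X_0X_2$. We also see that
  $X_1(t_1)=1-o(1)$, so \eqref{eq:ratio} gives the first half of
  \eqref{eq:X2}.

  For the second half, let $t/\ell\to\tau>\tau_*$ and $T>t$. At time
  $\zeta\wedge t$, we have $X_0=o(1)$ by \eqref{eq:late}. We also have
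  $X_1=o(1)$, either by the definition of $\zeta$ or by
  \eqref{eq:ratio}. Thus $1-Y(\zeta\wedge t)=o(1)$. As $1-Y$ is a
  non-negative supermartingale, whp on $\{T>t\}$ we get
  $1-Y(t)=o(1)$, and hence $X_2(t)=1-o(1)$.
\end{proof}

\begin{proposition}[Fixation from $\mathcal E$]\label{P:main}
  Uniformly in $x\in\mathcal E$, we have $\PP_x(F)\to p$. In Case~1,
  we also have $\PP_x(F,\,|S/\ell-\tfix|>\varepsilon)\to0$ for every
  $\varepsilon>0$.
\end{proposition}

\begin{proof}
  \emph{Step 1: The law of $T$.} For $\tau>0$, use Lemma~\ref{l:quick}
  to choose $t=t(\tau)\in[\tau\ell,\tau\ell+\sqrt\ell]$ with
  \begin{equation}\label{eq:t}
    \EE_x[\alpha X_3(t);\,T>t]\to0.
  \end{equation}
  Let $H:=H_1$ in Case~1 and $H:=H_2$ in Case~2. Apply Dynkin's
  formula to $H$ up to $t\wedge T$, stopping earlier if $X_0X_2$ (in
  Case~1) or $X_1$ (in Case~2) exceeds $\alpha^{-\eta}$. The integral
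  term is $O(\ell(\alpha^{-\eta}+K^2/\alpha))$ by
  Proposition~\ref{P:H}. By Lemma~\ref{l:order}, whp we do not stop
  earlier. Since $0\le H\le1$, we conclude with \eqref{eq:I0} that
  \[
    \EE_x[H(X(t\wedge T))]=H(x)+o(1)=1-p+o(1).
  \]
  At time $T$, we have $H\le e^{-K/C}\to0$. On $\{T>t\}$, we may drop
  the factor $e^{-w}$ by \eqref{eq:t}. So $\PP_x(T\le t)\to0=p$ in
  Case~2, while in Case~1
  \[
    \EE_x\big[e^{-I(X_2(t))};\,T>t\big]\to1-p.
  \]
  By \eqref{eq:X2}, the integrand is whp on $\{T>t\}$ equal to
  $1-p+o(1)$ if $\psi/c_1<\tau<\tau_*$, and to $1-o(1)$ if
  $\tau>\tau_*$. Since $p<1$, we obtain in Case~1
  \begin{equation}\label{eq:T}
    \PP_x(T\le t(\tau))\to
    \begin{cases}
      0,&\psi/c_1<\tau<\tau_*,\\
      p,&\tau>\tau_*.
    \end{cases}
  \end{equation}

  \emph{Step 2: The fixation probability.} Take $t=t(\tau)$ with
  $\tau>2/(c_2-c_1)$, so that $\PP_x(T\le t)\to p$ in both cases. By
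  Lemma~\ref{l:sweep}, whp $Y(t)=1$ and hence $X_1(t)=0$. Now
  \eqref{eq:apriori} and \eqref{eq:t} give
  \begin{equation}\label{eq:FT}
    \PP_x(F,\,T>t)\le3\EE_x[\alpha X_3(t);\,T>t]+o(1)\to0.
  \end{equation}
  Conversely, apply Lemma~\ref{l:sweep} to $X_3$ at time $T$. Whp on
  $\{T<\infty\}$, type~3 stays abundant after $T$, and
  \begin{equation}\label{eq:upper}
    S\le T+\Big(\frac2{1-c_2}+\varepsilon\Big)\ell .
  \end{equation}
  In particular, $F$ then occurs. Therefore $\PP_x(F)\to p$.

  \emph{Step 3: The fixation time.} Assume Case~1, and let
  $0<\varepsilon<\min(1,\tau_*-\psi/c_1)$. The limit in \eqref{eq:T}
  is the same for all $\tau>\tau_*$. So \eqref{eq:T} and \eqref{eq:FT}
  show that $|T/\ell-\tau_*|\le\varepsilon$ whp on $F$. In view of
  \eqref{eq:upper}, only a lower bound on $S-T$ is missing.

  Let $t_1:=t(\tau_*-\varepsilon)$. By \eqref{eq:T} and \eqref{eq:X2},
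  whp $T>t_1$ and $Y(t_1)\ge2\alpha^{-\varepsilon}$. By
  Lemma~\ref{l:sweep}, whp $Y\ge\alpha^{-\varepsilon}$ from $t_1$ on.
  Let $U\le S$ be the first time after $T$ with $\alpha X_2\le K$. Whp
  on $F$, we then have $U\le C\ell$, types~2 and~3 are abundant on
  $[T,U]$, and
  \[
    X_3(T)\approx X_2(U)\approx\frac1\alpha,\qquad
    X_2(T)\gtrsim\alpha^{-\varepsilon},\qquad
    X_3(U)\gtrsim\alpha^{-\varepsilon}.
  \]
  Lemma~\ref{l:log} gives
  \[
    e^{(1-c_2)(U-T)}\approx\frac{X_3(U)}{X_3(T)}\cdot\frac{X_2(T)}{X_2(U)}
    \gtrsim\alpha^{2-2\varepsilon}.
  \]
  Hence $S-T\ge(2-2\varepsilon-o(1))\ell/(1-c_2)$. As $\varepsilon$ is
  arbitrarily small, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Combine Propositions~\ref{P:est} and~\ref{P:main} by the strong Markov
property at $\sigma_0$. Uniformly in $0<\delta\le1/\alpha$, this gives
\begin{equation}\label{eq:final1}
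  \PP_{x^\delta}(F)=p\,(1-e^{-2\alpha_2\delta})+o(\alpha\delta).
\end{equation}
Divide by $2\alpha\delta$. The limit $\delta\to0$ exists by
Lemma~\ref{l:limit}, and it equals $ps_2+o(1)$ by \eqref{eq:final1}.
Letting $\alpha\to\infty$ proves both parts. \qed

\subsection{Proof of Theorem~\ref{T2}}
Recall that $S/\ell$ is the quantity $\alpha S/\log\alpha$ of the
original time scale. Since $\sigma_0=o(\ell)$, the same two
propositions give, uniformly in $0<\delta\le1/\alpha$,
\begin{equation}\label{eq:final2}
  \PP_{x^\delta}(F,\;|S/\ell-\tfix|>\varepsilon)=o(\alpha\delta).
\end{equation}
The left side equals
\[
  \PP_{x^\delta}(S<(\tfix-\varepsilon)\ell)+\PP_{x^\delta}(F)
  -\PP_{x^\delta}(S\le(\tfix+\varepsilon)\ell),
\]
so its quotient by $\delta$ converges as $\delta\to0$, by
Lemma~\ref{l:limit}. Since $p>0$, dividing \eqref{eq:final2} by
\eqref{eq:final1} proves the theorem. \qed

\end{document}
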